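\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\KM}{\mathcal K_M}
\newcommand{\HM}{\mathcal H_M}
\newcommand{\CM}{\mathcal C_M}
\newcommand{\Ht}{\widetilde H_n}
\newcommand{\Lt}{\widetilde\Lambda}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\vv}{\mathsf v}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the Gaussian approximation for testing the mean of sparse longitudinal functional data}
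\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the goodness-of-fit statistic of Patilea and Saidi for the mean of sparse longitudinal functional data. Their main theorem on this statistic is a Berry--Esseen bound valid under the null hypothesis and under alternatives. We give a short, self-contained proof of both of its parts, and of the general bound for $U$-statistics of order two behind it. The proof needs no earlier normal approximation theorem, no Dirichlet kernel asymptotics and no closed form for the basis. It gives numerical constants in the first part. In the second part it allows any finite set of coefficients, and replaces the H\"older and kurtosis conditions by a bound on the fourth moment of a profile.
\end{abstract}

\textbf{MSC2020 subject classification:} 60F05, 62G10, 62R10

\tableofcontents

\section{Introduction}\label{sec:intro}

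In many follow-up studies a subject is seen only a few times, and each visit produces a whole curve or image. A first question about such data is whether the mean profile has a prescribed form, for instance whether it stays constant in time. Patilea and Saidi \cite{PS2026} address it by expanding the mean in a cosine basis in the time variable, and estimating the sum of the squared norms of $K$ coefficients by a $U$-statistic over the $n$ subjects. The statistic is degenerate under the null hypothesis. Under alternatives it also has a linear part, which may be smaller than the degenerate part, comparable to it, or larger. Their Theorem~5 bounds the distance to the normal law in all these cases at once. This is the theorem we prove here.

The original proof has a probabilistic half and an analytic half. The first is a bound for general $U$-statistics of order two \cite[Theorem~8]{PS2026}. It starts from the exchangeable pair theorem of Zhang \cite{Z2022}, and takes the variance estimate for the degenerate part from Liu, Shao and Shi \cite[Lemma~4.2]{LSS2025}. The second half evaluates this bound in the model. It uses closed forms for the basis, a decomposition of the covariance operator, the asymptotics of squared Dirichlet kernels, and a splitting of the kernel into four signal and noise terms \cite[Lemmas~5 and 7--9, Propositions~4 and~5]{PS2026}. We know of no other proof of the theorem. General Kolmogorov bounds for functions of independent variables are given by Privault and Serafin \cite{PrS2022}, who also treat Hoeffding decompositions, and by D\"obler \cite{D2024}. These rest on a discrete Malliavin calculus and do not bear on the analytic half.

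Four observations shorten the argument. First, in Stein's method we expand around the \emph{resampled} statistic. One observation then integrates out of the leading coefficient, which becomes three sums of uncorrelated terms, and the estimate from \cite{LSS2025} is not needed. Second, the theorem requires only a lower bound on the variance, and the diagonal entries of the covariance operator provide it. This removes the Dirichlet kernels, and with them the smoothness assumptions and the restriction to consecutive indices. Third, a single inequality for linear forms controls both the top eigenvalue and the fourth moment, without separating signal from noise. Fourth, the facts needed about the basis follow from one orthogonal projection, without solving the Gram--Schmidt recursion.

Several ingredients are borrowed, although we prove all that we use. Controlling the remainder through the monotonicity of Stein's solution is the idea of Shao and Zhang \cite{SZ2019}, developed in \cite{Z2022}. Our monotone function $G$ appears, up to a constant, in \cite{ERTZ2021}. Our leading coefficient $\Gamma$ is $n$ times one summand of the Malliavin coefficient of \cite{PrS2022}. The weight $1/2$ on the degenerate part and the covariance identity \eqref{eq:cov} are kept from \cite{PS2026}. That identity is a form of the discrete Skorohod isometry used in \cite{PrS2022}.

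Section~\ref{sec:model} recalls the model, and Section~\ref{sec:basis} the basis. Section~\ref{sec:test} states the theorem and checks that it contains the original one. Section~\ref{sec:conclusion} comments on its scope, and the Appendix gives the proofs.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the Hilbert space at hand. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm of a real random variable or of a function on $[0,1]$, and $\Leb$ is Lebesgue measure on $[0,1]$. With $\Phi$ the standard normal distribution function, we set $\Delta(W)=\sup_z|\PP(W\le z)-\Phi(z)|$.

\section{Model setup}\label{sec:model}

Let $\T=[0,1]$, and let $\U$ be a separable metric space with a finite nonzero Borel measure $\nu$. Each of $n\ge2$ subjects provides the profiles
\[
Y_{ij}=\mu(\cdot,T_{ij})+X_i(\cdot,T_{ij})+\tau(T_{ij})\,\eta_{ij}\in L^2(\U),\qquad 1\le j\le m_i,
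\]
where $\mu\in L^2(\U\times\T)$ is the mean. All the variables attached to subject $i$ are collected in $\Xi_i$. Dropping the indices, we write $\Yt(t)=X(\cdot,t)+\tau(t)\eta$ for a generic centered profile at time $t$, and $Y(t)=\mu(\cdot,t)+\Yt(t)$.

\begin{assumption}[Sampling model]\label{ass:model}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Each of the families $\{m_i\}$, $\{T_{ij}\}$, $\{X_i\}$, $\{\eta_{ij}\}$ is i.i.d., and the four are independent.
\item We have $1\le m_i\le m_{\max}$, and $T_{ij}$ has a Lipschitz density $g$ with minimum $g_{\min}>0$.
\item The fields $X$ and $\eta$ are centered, $\E\|X\|^2_{L^2(\U\times\T)}<\infty$, and $\E\eta^2(u)=1$ for all $u$. The function $\tau$ is deterministic and bounded.
\item The profiles are not deterministic: $\int_\T\E\|\Yt(t)\|^2\dd t>0$.
\end{enumerate}
\end{assumption}

This restates Assumptions~1 and~6 of \cite{PS2026}, together with their non-degeneracy condition. Expanding $\|\Yt(t)\|^2$ in an orthonormal basis, we see from (iv) that there are a unit vector $x\in L^2(\U)$ and a number $\epsilon>0$ such that
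\begin{equation}\label{eq:w}
\Leb\{w\ge\epsilon\}\ge2\epsilon,\qquad\text{where}\quad w(t)=\E\langle x,\Yt(t)\rangle^2/g(t).
\end{equation}
We fix such a pair, which does not depend on $\mu$. The second part of the theorem uses one more condition.

\begin{assumption}[Fourth moment]\label{ass:four}
$\mathfrak M:=\sup_{t\in\T}\{\E\|Y(t)\|^4\}^{1/4}<\infty$.
\end{assumption}

\section{The augmented cosine basis}\label{sec:basis}

Put $e_0=1$ and $e_\ell(t)=\sqrt2\cos(\pi\ell t)$ for $\ell\ge1$. As in \cite{PS2026}, fix $r\in\{0,1,2\}$ and let $\phi_1,\phi_2,\dots$ be the Gram--Schmidt orthonormalization in $L^2(\T)$ of the linearly independent sequence $(t^0,\dots,t^r,e_1,e_2,\dots)$. We need to know that these functions are never large and seldom small.

\begin{lemma}\label{lem:basis}
The constant $B=\sup_k\|\phi_k\|_\infty$ is finite. For each $\epsilon>0$ there is $\theta=\theta(\epsilon)>0$ such that $\Leb\{|\phi_k|\le\theta\}\le\epsilon$ for all $k$.
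\end{lemma}

The proof is in Appendix~\ref{app:basis}. The closed forms in \cite{PS2026} give the numerical bound $B\le4\sqrt2$, which we do not use.

\section{Gaussian approximation of the test statistic}\label{sec:test}

Let $\KM$ be a finite set of $K\ge1$ positive integers. The test looks for a nonzero value of
\[
\mathcal S(\KM;\mu)=\sum_{k\in\KM}\|\beta_k\|^2,\qquad\text{where}\quad\beta_k=\int_\T\mu(\cdot,t)\phi_k(t)\dd t .
\]
In the Hilbert space $\HM=\bigoplus_{k\in\KM}L^2(\U)$, consider the i.i.d.\ square-integrable vectors
\[
\Lambda_i=(\Lambda_{ik})_{k\in\KM},\qquad
\Lambda_{ik}=\sum_{j=1}^{m_i}\frac{\phi_k(T_{ij})}{g(T_{ij})}\,Y_{ij},\qquad
\Lt_i=\Lambda_i-\E\Lambda_i .
\]
Denote their covariance operator by $\CM$ and its largest eigenvalue by $\lambda_1$. The statistic of \cite{PS2026} is built from
\[
Q_n=\frac1{n(n-1)}\sum_{i\ne i'}H_n(\Xi_i,\Xi_{i'}),\qquad H_n(\Xi_i,\Xi_{i'})=\langle\Lambda_i,\Lambda_{i'}\rangle .
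\]
Since $\E\Lambda_{ik}=\E[m_1]\beta_k$, we have $\E Q_n=\E[m_1]^2\mathcal S(\KM;\mu)$. Put $g_1(\Xi_i)=\langle\E\Lambda_1,\Lt_i\rangle$ and $\Ht(\Xi_i,\Xi_{i'})=\langle\Lt_i,\Lt_{i'}\rangle$. Bilinearity gives the Hoeffding decomposition
\begin{equation}\label{eq:hoeffding}
Q_n-\E Q_n=\frac2n\sum_ig_1(\Xi_i)+\frac2{n(n-1)}\sum_{i<i'}\Ht(\Xi_i,\Xi_{i'}).
\end{equation}
Moments of a kernel are always taken at independent arguments. With the convention $0/0=0$, let
\[
\vv_1=\E g_1^2,\qquad\vv_2=\E\Ht^2=\Tr\CM^2,\qquad\vv=\Var Q_n,\qquad
\Theta_1=\frac{\|g_1\|_4^2}{\vv_1},\qquad\Theta_2=\frac{\|\Ht\|_4^2}{\vv_2}.
\]
The test statistic is
\[
T_n=\frac{nQ_n}{\E[m_1]\sqrt{VK}},\qquad
V=2\int_\T\iint_{\U\times\U}\frac{\{\E[Y(t)(u)\,Y(t)(u')]\}^2}{g^2(t)}\dd\nu(u)\dd\nu(u')\dd t .
\]
Its definition presupposes $V<\infty$, which is automatic under Assumption~\ref{ass:four}. The mean of $T_n$ is $\delta_n\mathcal S(\KM;\mu)$, where $\delta_n=n\E[m_1]/\sqrt{VK}$, and its variance is $\varsigma_n^2(\mu)=n^2\vv/(\E[m_1]^2VK)$.

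\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:model} hold.
\begin{enumerate}[label=(\roman*)]
\item If $\E H_n^4<\infty$, then $V>0$, $\vv_2>0$, and
\begin{equation}\label{eq:main}
\sup_{z\in\mathbb R}\Bigl|\PP(T_n\le z)-\Phi\Bigl(\frac{z-\delta_n\mathcal S(\KM;\mu)}{\varsigma_n(\mu)}\Bigr)\Bigr|
\le\frac{5\lambda_1}{\sqrt{\vv_2}}+\frac{12\,\Theta_1+192\,\Theta_2}{\sqrt n}.
\end{equation}
\item Under Assumption~\ref{ass:four}, $\E H_n^4$ is finite and the right side of \eqref{eq:main} is at most
\[
C'\Bigl\{\frac1{\sqrt K}+\sqrt{\frac Kn}+\frac{\Theta_1}{\sqrt n}\Bigr\},
\]
where $C'$ depends only on $m_{\max}$, $g_{\min}$, $\mathfrak M$ and the number $\epsilon$ in \eqref{eq:w}.
\end{enumerate}
\end{theorem}

Part (i) has the same hypotheses as the first part of \cite[Theorem~5]{PS2026}. The bound there is an absolute constant times $\lambda_1/\sqrt{\vv_2}+(1+\Theta_1+\Theta_{12}+\Theta_2)/\sqrt n$, with $\Theta_{12}\ge0$ a mixed moment ratio. It therefore follows from \eqref{eq:main}, with constant $192$. The next two remarks compare the second parts.

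\begin{remark}[Hypotheses]
The second part of \cite[Theorem~5]{PS2026} assumes, among other things, that
\begin{itemize}
\item $|\mu(u,t)-\mu(u,t')|\le L_\mu(u)|t-t'|^\alpha$, with $L_\mu\in L^2(\U)$ and $\alpha\in(0,1]$;
\item the covariance function $c_X$ of $X$ is bounded;
\item $\E\langle y,\Yt(t)\rangle^4\le\kappa_4\{\E\langle y,\Yt(t)\rangle^2\}^2$ for all $t\in\T$ and $y\in L^2(\U)$.
\end{itemize}
These conditions imply Assumption~\ref{ass:four}. The first gives $\|\mu(\cdot,t)\|\le\|\mu\|_{L^2(\U\times\T)}+\|L_\mu\|$. The second gives $\E\|\Yt(t)\|^2\le c:=\nu(\U)(\sup|c_X|+\|\tau\|_\infty^2)$. For an orthonormal basis $(y_\ell)$ of $L^2(\U)$, Minkowski's inequality and the third condition then give
\[
\{\E\|\Yt(t)\|^4\}^{1/2}\le\sum_\ell\{\E\langle y_\ell,\Yt(t)\rangle^4\}^{1/2}\le\sqrt{\kappa_4}\,c .
\]
Hence part (ii) contains the original statement. The other hypotheses there, namely consecutive indices and H\"older continuity of $\tau$ and of $t\mapsto c_X(u,u';t,t)$, are not needed.
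\end{remark}

\begin{remark}[Constants]
When this H\"older continuity does hold, $\epsilon$ is controlled by the quantities that enter the constant of \cite{PS2026}, so no uniformity is lost. Let $\mathcal R_t$ be the covariance operator of $\Yt(t)$, and let $s=\int_\T\Tr\mathcal R_t^2\dd t>0$. As $\Tr\mathcal R_t\le c$, some $\mathcal R_{t_0}$ has an eigenvalue at least $s/c$. Take for $x$ a corresponding unit eigenvector. The map $t\mapsto\langle x,\mathcal R_tx\rangle$ is H\"older continuous, with a constant independent of $x$. It thus exceeds $s/(2c)$ on an interval whose length is bounded below in terms of $s$, $c$, $\nu(\U)$ and the H\"older parameters. Together with an upper bound on $g$, this gives \eqref{eq:w}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The Gaussian approximation of the test statistic comes down to one resampling step and three estimates: $\lambda_1$ is bounded, $\vv_2$ is at least of order $K$, and $\E\Ht^4$ is at most of order $K^3$. None of them requires smoothness in time. The finer kernel analysis of \cite{PS2026} keeps a separate role. It identifies the limit of $\vv_2/K$, which their Corollary~5 uses to replace $\varsigma_n(\mu)$ by $1$ under the null hypothesis. We have not revisited that corollary, nor their results on estimation, spacings and the bootstrap.

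\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

Section~\ref{app:basis} deals with the basis. Section~\ref{app:test} proves a bound for general $U$-statistics of order two, then the moment estimates for the model, and combines them into Theorem~\ref{thm:main}.

\subsection{Proof for the augmented cosine basis}\label{app:basis}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Fix $N\ge1$. The functions preceding $e_N$ in the Gram--Schmidt order span the orthogonal sum of $\operatorname{span}(e_0,\dots,e_{N-1})$ and
\[
\mathcal E_N=\Bigl\{\sum_{\ell\ge N}\langle p,e_\ell\rangle e_\ell:\ p\text{ a polynomial of degree at most }r\Bigr\}.
\]
Hence $\phi_{r+1+N}=(e_N-q)/\|e_N-q\|_2$, where $q$ is the orthogonal projection of $e_N$ onto $\mathcal E_N$. For $\deg p\le2$ and $\ell\ge1$, two integrations by parts give
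\[
\langle p,e_\ell\rangle=\sqrt2\,\{(-1)^\ell p'(1)-p'(0)\}/(\pi\ell)^2 .
\]
So, for $\ell\ge N$, the number $\ell^2|\langle q,e_\ell\rangle|$ depends only on the parity of $\ell$. Call $J$ the larger of its two values. Keeping only that parity in Parseval's identity,
\[
\frac{J^2}{48N^3}\le J^2\int_0^\infty\frac{\mathrm dy}{(N+1+2y)^4}\le\|q\|_2^2=\langle q,e_N\rangle\le\frac J{N^2}.
\]
Therefore $J\le48N$, and
\[
\|q\|_2^2\le48/N,\qquad\|q\|_\infty\le\sqrt2\,J\sum_{\ell\ge N}\ell^{-2}\le96\sqrt2 .
\]
It follows that $B<\infty$ and that $\|\phi_{r+1+N}-e_N\|_2\to0$ as $N\to\infty$.

Since $\Leb\{|e_N|\le y\}\le y$ for $y>0$, Chebyshev's inequality gives
\[
\Leb\{|\phi_{r+1+N}|\le\epsilon/4\}\le\epsilon/2+16\,\epsilon^{-2}\|\phi_{r+1+N}-e_N\|_2^2\le\epsilon
\]
for all large $N$. Each of the finitely many remaining $\phi_k$ is analytic and nonzero, so it has finitely many zeros in $\T$. A small enough $\theta\le\epsilon/4$ thus works for every $k$.
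\end{proof}

\subsection{Proofs for the test statistic}\label{app:test}

\subsubsection{A Berry--Esseen bound by resampling one observation}

In this subsection $\Xi,\Xi_1,\dots,\Xi_n$ are i.i.d.\ in any measurable space, and $n\ge2$. Let $a$ be a function and $b$ a symmetric kernel, both with finite fourth moments, such that $\E a(\Xi)=0$ and $\E b(\Xi,\xi)=0$ for every $\xi$. Define
\[
(a\star b)(\xi)=\E[a(\Xi)b(\Xi,\xi)],\qquad(b\star b)(\xi,\xi')=\E[b(\Xi,\xi)b(\Xi,\xi')],\qquad
\omega=\|a\|_4+2\sqrt n\,\|b\|_4 .
\]

\begin{theorem}\label{thm:abstract}
Let $W=\sum_ia(\Xi_i)+\sum_{i<j}b(\Xi_i,\Xi_j)$, and suppose that $\Var W=n\|a\|_2^2+\binom n2\|b\|_2^2$ equals $1$. Then
\[
\Delta(W)\le\frac32\,n^{3/2}\|a\star b\|_2+n\binom n2^{1/2}\|b\star b\|_2+6\sqrt n\,\omega^2 .
\]
\end{theorem}

Since $\sqrt n\,\omega^2\le2\sqrt n\,\|a\|_4^2+8n^{3/2}\|b\|_4^2$, this implies \cite[Theorem~8]{PS2026}: in the notation used there, take $a=c_1g_1/\sqrt\vv$ and $b=c_2g_2/\sqrt\vv$.

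\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
\textbf{Step 1: Stein's equation.} This step is classical \cite[Lemmas~2.2 and~2.3]{CGS2011}. The function
\[
\psi(y)=\Phi(y)/\Phi'(y)=\int_0^\infty e^{ys-s^2/2}\dd s
\]
satisfies $\psi'(y)=1+y\psi(y)$, and the integral shows that $\psi'$ is positive and increasing. Fix $z\in\mathbb R$. Set $f(y)=\{1-\Phi(z)\}\psi(y)$ for $y\le z$, and $f(y)=\Phi(z)\psi(-y)$ for $y>z$. Then $f$ is continuous and, with $f'(z)$ the left derivative,
\begin{equation}\label{eq:stein}
f'(y)-yf(y)=\mathbf 1\{y\le z\}-\Phi(z).
\end{equation}
The derivative $f'$ is positive and increasing up to $z$, jumps by $-1$ there, and is negative and increasing afterwards. Put $G(y)=f'(y)+2\cdot\mathbf 1\{y>z\}-1$. Then $|f'|\le1$, $|G|\le1$, and both $G+f'$ and $G-f'$ are nondecreasing. The increments of $f'$ are thus dominated by those of the nondecreasing function $G$, so that
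\begin{equation}\label{eq:taylor}
|f(y)-f(y')-(y-y')f'(y')|\le(y-y')\{G(y)-G(y')\},\qquad y,y'\in\mathbb R .
\end{equation}

\textbf{Step 2: expansion around the resampled statistic.} Let
\[
S_i=\sum_{j\ne i}b(\Xi_i,\Xi_j),\qquad D_i=a(\Xi_i)+S_i,\qquad Z_i=a(\Xi_i)+S_i/2,
\]
so that $W=\sum_iZ_i$. Take an independent copy $(\Xi_1',\dots,\Xi_n')$ of the sample, and obtain $D_i',Z_i'$ from $D_i,Z_i$ by replacing only $\Xi_i$ with $\Xi_i'$. Write $\E_1$ for integration over $\Xi_1$ alone, and set
\[
\Gamma=n\,\E_1[Z_1D_1],\qquad R_i=(|Z_i|+|Z_i'|)(D_i-D_i').
\]
Replacing $\Xi_1$ with $\Xi_1'$ turns $W$ into $W'=W-D_1+D_1'$. Neither $W'$ nor $D_1'$ involves $\Xi_1$, and $\E_1Z_1=0$. Hence
\[
\E[Wf(W)]=n\,\E[Z_1f(W)]=n\,\E[Z_1\{f(W)-f(W')\}].
\]
For the same reasons, and because $\Gamma$ depends only on $\Xi_2,\dots,\Xi_n$,
\[
\E[\Gamma f'(W)]=\E[\Gamma f'(W')]=n\,\E[Z_1(D_1-D_1')f'(W')].
\]
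Subtract the two identities and apply \eqref{eq:taylor}:
\begin{align*}
\bigl|\E[Wf(W)-\Gamma f'(W)]\bigr|
&\le n\,\E\bigl[|Z_1|(D_1-D_1')\{G(W)-G(W')\}\bigr]\\
&=n\,\E[R_1G(W)]=\E\Bigl[G(W)\sum_iR_i\Bigr].
\end{align*}
For the first equality, we exchanged $\Xi_1$ and $\Xi_1'$ in the term containing $G(W')$. By \eqref{eq:stein} and the bounds $|f'|,|G|\le1$, we conclude that
\begin{equation}\label{eq:two}
\Delta(W)\le\|\Gamma-1\|_2+\Bigl\|\sum_iR_i\Bigr\|_2 .
\end{equation}

\textbf{Step 3: the term $\Gamma$.} Multiplying out $Z_1D_1$ and integrating over $\Xi_1$,
\[
\frac\Gamma n=\|a\|_2^2+\frac32\sum_{j\ge2}(a\star b)(\Xi_j)+\sum_{2\le j<k}(b\star b)(\Xi_j,\Xi_k)+\frac12\sum_{j\ge2}(b\star b)(\Xi_j,\Xi_j).
\]
The function $a\star b$ is centered and the kernel $b\star b$ is degenerate, so within each sum the terms are uncorrelated. Those of the last sum have mean $\|b\|_2^2$ and, by Jensen's inequality, second moment at most $\|b\|_4^4$. Thus $\E\Gamma=\Var W=1$ and
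\[
\|\Gamma-1\|_2\le\frac32\,n^{3/2}\|a\star b\|_2+n\binom n2^{1/2}\|b\star b\|_2+\frac12\,n^{3/2}\|b\|_4^2 .
\]
The last term is at most $\sqrt n\,\omega^2/8$.

\textbf{Step 4: the terms $R_i$.} Let $\widehat R_1$ be $R_1$ with the summands involving $\Xi_2$ deleted from $Z_1,Z_1',D_1,D_1'$. Define $\widehat R_2$ from $R_2$ in the same way, deleting those that involve $\Xi_1$. Exchanging $\Xi_1$ and $\Xi_1'$ changes the signs of $R_1$ and $\widehat R_1$, and leaves $\widehat R_2$ unchanged. So $\E[R_1\widehat R_2]=\E[\widehat R_1\widehat R_2]=0$, and likewise $\E[\widehat R_1R_2]=0$. Consequently
\begin{equation}\label{eq:cov}
\E[R_1R_2]=\E[(R_1-\widehat R_1)(R_2-\widehat R_2)]\le\|R_1-\widehat R_1\|_2^2 .
\end{equation}
Given $\Xi_1$, the summands of $S_1$ are independent and centered. Expanding the fourth power therefore gives $\E S_1^4\le3n^2\|b\|_4^4$, with or without the deletion. Both factors of $R_1$, and both factors of $\widehat R_1$, thus have $L^4$ norm at most $2\omega$. In that norm, the deletion changes the first factor by at most $\|b\|_4$ and the second by at most $2\|b\|_4$. By the Cauchy--Schwarz inequality,
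\[
\|R_1\|_2\le4\omega^2,\qquad\|R_1-\widehat R_1\|_2\le6\omega\|b\|_4\le3\omega^2/\sqrt n .
\]
With \eqref{eq:cov}, this yields $\E(\sum_iR_i)^2=n\E R_1^2+n(n-1)\E[R_1R_2]\le25n\omega^4$. Inserting this and Step~3 into \eqref{eq:two} proves the theorem.
\end{proof}

\subsubsection{Preliminary moment estimates}

We return to the model, under Assumption~\ref{ass:model}. When only one subject is involved we drop its index, and we let $T_j$ and $\eta_j$ be defined for all $j\le m_{\max}$.

\begin{lemma}[Lower bounds]\label{lem:lower}
We have $V>0$ and $\vv_2\ge\gamma^2K$, where $\gamma=\epsilon^2\theta(\epsilon)^2>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take $x$ and $w$ from \eqref{eq:w}. Testing the kernel in the definition of $V$ against $x(u)x(u')$, the Cauchy--Schwarz inequality gives
\[
V\ge2\int_\T\{\E\langle x,Y(t)\rangle^2/g(t)\}^2\dd t\ge2\int_\T w^2>0 .
\]
Fix $k\in\KM$ and put $\zeta_j=\phi_k(T_j)\langle x,Y_j-\mu(\cdot,T_j)\rangle/g(T_j)$. Subtracting from $\langle x,\Lambda_k\rangle$ its conditional mean given $m$ and the visit times leaves $\sum_{j\le m}\zeta_j$. The $\zeta_j$ are independent of $m$. They are i.i.d.\ given $X$, so $\E[\zeta_j\zeta_{j'}]=\E[\E(\zeta_1\mid X)^2]\ge0$ for $j\ne j'$. As $m\ge1$,
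\[
\Var\langle x,\Lambda_k\rangle\ge\E\Bigl(\sum_{j\le m}\zeta_j\Bigr)^2\ge\E\zeta_1^2=\int_\T\phi_k^2\,w\ge\gamma .
\]
The last inequality holds because, by \eqref{eq:w} and Lemma~\ref{lem:basis}, we have both $w\ge\epsilon$ and $|\phi_k|>\theta$ on a set of measure at least $\epsilon$. These $K$ variances are diagonal entries of $\CM$ in an orthonormal system of $\HM$. The sum of their squares is therefore at most $\Tr\CM^2=\vv_2$.
\end{proof}

\begin{lemma}[Upper bounds]\label{lem:upper}
Let Assumption~\ref{ass:four} hold, and put $A=2m_{\max}\mathfrak M/g_{\min}$. Then $\E H_n^4<\infty$, $\lambda_1\le A^2$ and $\E\Ht^4\le A^8B^6K^3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For $h=(h_k)\in\HM$, let $h(t)=\sum_{k\in\KM}\phi_k(t)h_k$. Then
\[
\int_\T\|h(t)\|^2\dd t=\|h\|^2,\qquad\|h(t)\|^2\le B^2K\|h\|^2,\qquad
\langle h,\Lambda\rangle=\sum_{j\le m}\frac{\langle h(T_j),Y_j\rangle}{g(T_j)}.
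\]
Centering at most doubles an $L^p$ norm, and $g_{\min}\le1$. So, for $p\in\{2,4\}$, Minkowski's inequality gives
\[
\E\langle h,\Lt\rangle^p\le(2m_{\max}\mathfrak M)^p\int_\T\frac{\|h(t)\|^p}{g^{p-1}(t)}\dd t\le A^p(B^2K)^{p/2-1}\|h\|^p .
\]
The case $p=2$ says that $\lambda_1\le A^2$. Next, $\|\Lambda\|\le B\sqrt K\sum_{j\le m}\|Y_j\|/g_{\min}$. This shows that $\E\|\Lt\|^4\le A^4B^4K^2$ and that $\E H_n^4\le(\E\|\Lambda\|^4)^2<\infty$. Finally, apply the case $p=4$ conditionally on the second subject, with $h=\Lt_2$:
\[
\E\Ht^4\le A^4B^2K\;\E\|\Lt_2\|^4\le A^8B^6K^3 .\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Step 1: the first part.} By Lemma~\ref{lem:lower}, $V$ and $\vv_2$ are positive, and hence so is $\vv$. The statistic $T_n$ is a positive multiple of $Q_n$, so the left side of \eqref{eq:main} equals $\Delta(W)$ for $W=(Q_n-\E Q_n)/\sqrt\vv$. The functions $g_1$ and $\Ht$ are linear combinations of conditional expectations of $H_n$, so they have finite fourth moments. By \eqref{eq:hoeffding}, Theorem~\ref{thm:abstract} applies with
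\[
a=\frac{2g_1}{n\sqrt\vv},\qquad b=\frac{2\Ht}{n(n-1)\sqrt\vv}.
\]
From $\Var W=1$ and $n\ge2$ we get
\begin{equation}\label{eq:norm}
\sqrt n\,\|a\|_2\le1,\qquad\binom n2^{1/2}\|b\|_2\le1,\qquad n\|b\|_2\le2 .
\end{equation}
Let $h=\E\Lambda_1$, so that $\vv_1=\langle h,\CM h\rangle$. We have $(g_1\star\Ht)(\Xi_1)=\langle\CM h,\Lt_1\rangle$ and $(\Ht\star\Ht)(\Xi_1,\Xi_2)=\langle\CM\Lt_1,\Lt_2\rangle$. Hence
\[
\|g_1\star\Ht\|_2^2=\langle h,\CM^3h\rangle\le\lambda_1^2\vv_1,\qquad
\|\Ht\star\Ht\|_2^2=\Tr\CM^4\le\lambda_1^2\vv_2 .
\]
After rescaling, these inequalities read
\[
\|a\star b\|_2\le\frac{\lambda_1}{\sqrt{\vv_2}}\,\|a\|_2\|b\|_2,\qquad
\|b\star b\|_2\le\frac{\lambda_1}{\sqrt{\vv_2}}\,\|b\|_2^2 .
\]
By \eqref{eq:norm}, the first two terms in Theorem~\ref{thm:abstract} add up to at most $(3+2)\lambda_1/\sqrt{\vv_2}$. The third satisfies
\[
6\sqrt n\,\omega^2\le12\sqrt n\,\Theta_1\|a\|_2^2+48\,n^{3/2}\,\Theta_2\|b\|_2^2\le\frac{12\,\Theta_1+192\,\Theta_2}{\sqrt n}.
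\]
This proves \eqref{eq:main}.

\textbf{Step 2: the second part.} Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\E H_n^4<\infty$ and
\[
\frac{\lambda_1}{\sqrt{\vv_2}}\le\frac{A^2}{\gamma\sqrt K},\qquad
\Theta_2\le\frac{A^4B^3}{\gamma^2}\sqrt K .
\]
Part (ii) follows, with $C'=\max\{12,\ 5A^2/\gamma,\ 192A^4B^3/\gamma^2\}$.
\end{proof}

\end{document}
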